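\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}

\begin{document}

\title{Josephson plasmons as Bogoliubov quasiparticles in networks of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider an arbitrary network of weakly linked condensates in the phase
representation, without linearizing the Josephson couplings. We prove that
its lowest excitation energy equals the lowest plasma frequency up to a
relative error $O(\sqrt\delta)$. Here $\delta$ is the largest harmonic phase
variance, which for equivalent wells is the Bogoliubov depletion fraction.
The bound does not depend on the number of wells, the geometry or the offset
charges. As $\delta\to0$ every low-lying level tends to its Bogoliubov value,
with the same uniformity, and the plasmon and quasiparticle states built on
the exact ground state coincide. For lattices in two or more dimensions the
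size may go to infinity at fixed coupling.
\end{abstract}

\section{Introduction}

A superfluid that is divided into weakly linked pieces has collective
oscillations in which particles move back and forth through the links. One
can quantize them by linearizing in the phase differences, which gives
Josephson plasmons, or by expanding around the condensate, which gives
Bogoliubov quasiparticles \cite{bogoliubov}. Paraoanu, Kohler, Sols and
Leggett \cite{PKSL} showed that for one symmetric junction the two procedures
lead to the same operators, and that both require a small depletion. Their
comparison is between two approximations, for one degree of freedom. It leaves
open whether a small depletion makes either of them correct in a large array,
where the neglected terms grow with the volume and the lowest frequency goes
to zero.

For $M$ wells the Bose-Hubbard Hamiltonian can be written as
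\begin{equation}
\fl H_{\rm BH}=W(n)-\sum_{x<y}\frac{J_{xy}}{2\sqrt{\rho_x\rho_y}}
(a_x^\dagger a_y+a_y^\dagger a_x),\qquad
W(n)=\frac12(n-\rho)\cdot U(n-\rho),
\label{BH}
\end{equation}
with occupations $n_x=a_x^\dagger a_x$, Josephson energies $J_{xy}$, a
charging matrix $U$ and real fillings $\rho_x$. When every well holds many
atoms it goes over into the network of pendula
\begin{equation}
H=W(n)-\sum_{x<y}J_{xy}\cos(\varphi_x-\varphi_y),\qquad
n_x=-i\partial/\partial\varphi_x
\label{H}
\end{equation}
(cf.\ Appendix C), which is the subject of this paper. The same model
describes arrays of superconducting islands, where the fractional parts of the
$\rho_x$ are called offset charges. The junction of Ref.~\cite{PKSL} has
$M=2$, $J_{12}=E_J$ and $U=E_c/2$.

The Bogoliubov treatment of (\ref{BH}) at large filling is well known on a
formal level \cite{fischer}. For Bose gases the Bogoliubov spectrum has been
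proved in the mean-field limit \cite{meanfield}, in large boxes at high
density \cite{DN}, and in and beyond the Gross-Pitaevskii limit \cite{GP}. The
two-mode reduction has been justified for the ground state of a double well
\cite{ORS}. In these theorems the coupling or the density is tied to the size
of the system; the problem at fixed coupling is reviewed in Ref.~\cite{CDZ}.
Order in the ground state is known in the thermodynamic limit, for (\ref{H})
on regular lattices without offset charges \cite{WPS} and, recently, for the
dilute hard-sphere gas \cite{openai}. It does not by itself bound excitation
energies from below. Lower bounds that are uniform in the size have been
obtained from Lee-Yang theorems \cite{LY}, for gaps opened by an external
field (see also Ref.~\cite{wei}). We know of no result that identifies the low
levels of (\ref{H}) uniformly in the size.

In this paper we show that the criterion found for a single junction is
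sufficient for every network. If the harmonic phase fluctuations are small,
then the exact low-lying excitations of (\ref{H}) are plasmons, and these are
Bogoliubov quasiparticles. The proof rests on two opposite matrix inequalities
which the ground state satisfies at every point of the number representation.
They are discrete counterparts of the bounds on the Hessian of $\log\psi$ that
are used for Schr\"odinger operators with convex potentials
\cite{BL,SWYY,sjostrand}. One of them is taken, with its elementary
properties, from the theory of Lorentzian polynomials \cite{lorentzian}.

\section{Phase representation and Josephson plasmons}

We set $\hbar=1$ and assume that $J_{xy}=J_{yx}\ge0$ and that the links with
$J_{xy}>0$ connect the network. The vector $\rho$ is arbitrary. The matrix $U$
is real and symmetric, with
\begin{equation}
D\le U\le\sigma D
\label{sigma}
\end{equation}
for some positive diagonal matrix $D$. On-site interactions have $\sigma=1$,
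however much they differ from well to well. \emph{The constants $C$ and $c$,
and those implied by $O(\cdot)$, depend only on $\sigma$}, unless we say
otherwise.

In the number representation $n\in\mathbb{Z}^M$ and
\begin{equation}
(H\Psi)(n)=W(n)\Psi(n)-\frac12\sum_{z\ne w}J_{zw}\Psi(n-e_z+e_w),
\label{number}
\end{equation}
where the $e_x$ are unit vectors. We fix any value of $N=\sum_xn_x$. In this
sector $H$ has discrete levels $E_0<E_1\le E_2\le\ldots$ and, by the
Perron-Frobenius theorem, a positive normalized ground state $\psi$. Averages
$\langle\cdot\rangle$ refer to $\psi$.

Linearization replaces the Josephson energy, up to a constant, by
$\frac12\varphi\cdot L\varphi=\frac12\sum_{x<y}J_{xy}(\varphi_x-\varphi_y)^2$.
The plasma frequencies $0<\omega_1\le\ldots\le\omega_{M-1}$ and the real
normal modes are given by
\begin{equation}
Lf^k=\omega_kg^k,\qquad Ug^k=\omega_kf^k,\qquad f^k\cdot g^l=\delta_{kl}.
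\label{modes}
\end{equation}
We list the harmonic excitation energies $\sum_k\nu_k\omega_k$,
$\nu_k=0,1,\ldots$, with multiplicity, as $0=\Lambda_0<\Lambda_1\le\ldots$. In
the harmonic ground state the phases, with the zero mode removed, have the
covariance $\kappa/2$. This defines our small parameter,
\begin{equation}
\kappa_{xy}=\sum_kf^k_xf^k_y,\qquad \delta=\frac12\max_x\kappa_{xx}.
\label{delta}
\end{equation}

For equivalent wells with on-site interaction $U$ one has
$\delta=M^{-1}\sum_kU/2\omega_k$, which is the Bogoliubov depletion fraction
at large filling. A single junction has $\delta=\frac18\sqrt{E_c/E_J}$, in
agreement with Ref.~\cite{PKSL}. On a periodic cubic lattice of side $\ell$ in
$d$ dimensions, $\omega_1=2\sqrt{UJ}\sin(\pi/\ell)$. There $\delta$ is of
order $\sqrt{U/J}$ for all $\ell$ if $d\ge2$, and of order
$\sqrt{U/J}\log\ell$ if $d=1$.

The number and phase quadratures of the mode $k$ are
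\begin{equation}
Q_k=f^k\cdot(n-\langle n\rangle),\qquad
P_k=\sum_{x,y}g^k_x\,c_y\sin(\varphi_x-\varphi_y),
\end{equation}
with the weights $c_y=D_0/D_y$, where $1/D_0=\sum_y1/D_y$. Plasmon states are
Hermite polynomials in the $Q_k$ acting on the ground state. Quasiparticle
states are generated by the adjoints of
\begin{equation}
\gamma_k=(Q_k-iP_k)/\sqrt2 .
\end{equation}
Since $e^{i(\varphi_x-\varphi_y)}$ stands for
$a_x^\dagger a_y/\sqrt{\rho_x\rho_y}$, these are number-conserving one-body
operators. For two equal wells $\gamma_1$ combines the transfer of one atom
from the bonding to the anti-bonding orbital with the reverse transfer. It is
the Bogoliubov operator of Ref.~\cite{PKSL} in the Josephson regime, with the
condensate operators restored.

We shall prove the following two statements.

\medskip\noindent
(A) \emph{Every network with $\delta\le c$ satisfies}
\begin{equation}
(1-C\sqrt\delta)\,\omega_1\le E_1-E_0\le(1+C\sqrt\delta)\,\omega_1 .
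\label{A}
\end{equation}

\noindent
(B) \emph{Along any sequence of networks with $\sigma$ fixed and
$\delta\to0$,}
\begin{equation}
(E_j-E_0)/\Lambda_j\to1\qquad\mbox{for each fixed }j\ge1.
\label{B1}
\end{equation}
\emph{If $k_0$ is fixed and $\omega_{k_0}/\omega_1$ stays bounded, then for
fixed $\nu_1,\ldots,\nu_{k_0}$}
\begin{equation}
\prod_{k\le k_0}\frac{(\gamma_k^\dagger)^{\nu_k}}{\sqrt{\nu_k!}}\,\psi
=\prod_{k\le k_0}\frac{{\rm He}_{\nu_k}(\sqrt2\,Q_k)}{\sqrt{\nu_k!}}\,\psi+o(1)
\label{B2}
\end{equation}
\emph{in norm. These states become orthonormal. Up to $o(1)$ in norm, each is
a combination of exact eigenstates with excitation energy
$\sum_k\nu_k\omega_k+o(\omega_1)$.}
\medskip

Here ${\rm He}_\nu$ is the monic Hermite polynomial for the weight
$e^{-t^2/2}$. No restriction is placed on the growth of $M$ along the
sequence.

We end this section with some linear algebra. Let ${\bf 1}=(1,\ldots,1)$ and
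$1/U_0={\bf 1}\cdot U^{-1}{\bf 1}$. The vectors
$\sqrt{\omega_k}\,U^{-1/2}f^k$ and $\sqrt{U_0}\,U^{-1/2}{\bf 1}$ form an
orthonormal basis. Therefore, with $\|\eta\|^2=\eta\cdot U\eta$,
\begin{equation}
\fl \|\eta\|_\perp^2\equiv\eta\cdot\kappa L\kappa\eta
=\|\eta\|^2-U_0({\bf 1}\cdot\eta)^2,\qquad
|\xi\cdot\kappa\eta|\le\|\xi\|_\perp\|\eta\|_\perp/\omega_1 .
\label{norms}
\end{equation}
Equation (\ref{sigma}) gives $U_0\le\sigma D_0$ and
$1/\omega_1=f^1\cdot U^{-1}f^1\le2\delta/D_0$. Together with the Schwarz
inequality this yields
\begin{equation}
D_0\Big(\sum_x|\eta_x|\Big)^2\le\|\eta\|^2,\qquad
U_0\le\sigma D_0\le C\delta\,\omega_1 .
\label{zero}
\end{equation}

We write $\circ$ for the entrywise product of matrices and use Schur's
estimate in the following form. Let $K\ge0$, and assign a well $w(b)$ to each
row $b$ of a matrix $Z$. Then the matrix $K_{w(b)x}Z_{bx}$ has a Euclidean
operator norm of at most $\max_xK_{xx}$ times that of $Z$. Indeed, on writing
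$K$ as a Gram matrix it factorizes as $V_1^T(Z\otimes I)V_2$, where $V_1$ and
$V_2$ have norms of at most $\max_x\sqrt{K_{xx}}$. Entrywise products commute
with rescaling by $D$. The estimate therefore holds, with a further factor
$C$, when vectors are measured by $\|\cdot\|$.

\section{The ground state}

To a positive wavefunction $\Psi$ and a configuration $n$ we attach two
$M\times M$ matrices,
\begin{equation}
\Phi_{xy}=\Psi(n+e_x+e_y),\qquad \Theta=\Phi\circ B,\qquad
B_{xy}=1+A\kappa_{xy}.
\end{equation}
The parameter $A\ge2$ is restricted by $\epsilon\equiv A\delta\le c$. A prime
will denote evaluation at the neighboring configuration $n'=n-e_z+e_w$. The
structure of (\ref{number}) enters through two identities,
\begin{equation}
\Phi'_{zx}=\Phi_{wx},\qquad W(n+e_x+e_y)=W(n)+v_x+v_y+U_{xy},
\label{row}
\end{equation}
where $v_x=W(n+e_x)-W(n)$. The first says that neighboring matrices have a row
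in common.

A symmetric matrix is called Lorentzian if it has exactly one positive
eigenvalue. If $\Phi$ is Lorentzian and $\Theta\ge0$, they obey opposite
Schwarz inequalities,
\begin{equation}
\xi\cdot\Phi\xi\le(\Phi\xi)_z^2/\Phi_{zz},\qquad
\eta\cdot\Theta\eta\ge(\Theta\eta)_z^2/\Theta_{zz}.
\label{schwarz}
\end{equation}
Let us assume these two properties at $n$ and draw the consequences. With
$m_x=\Phi_{1x}/\sqrt{\Phi_{11}}$ we can write
\begin{equation}
\fl \Phi_{xy}=m_xm_y(1-K_{xy}),\qquad K\ge0,\qquad K_{1x}=0,\qquad
K_{xx}\le8\epsilon .
\label{K}
\end{equation}
Positivity of $K$ is the first inequality (\ref{schwarz}). The last bound
comes from the $2\times2$ minors of $\Theta$, which give
\begin{equation}
\sqrt{\Phi_{xx}\Phi_{yy}}\ge\frac{1-2\epsilon}{1+2\epsilon}\,\Phi_{xy}.
\label{minor}
\end{equation}
Put $\tilde\xi_x=m_x\xi_x$ and $\tilde\eta_x=m_x\eta_x$. Schur's estimate,
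applied to $K$ and to $A\kappa$, shows that
\begin{equation}
\fl \xi\cdot(U\circ\Phi)\xi=(1+O(\epsilon))\|\tilde\xi\|^2,\qquad
\eta\cdot(U\circ\Theta)\eta=(1+O(\epsilon))\|\tilde\eta\|^2 .
\label{charging}
\end{equation}
The quantity $\bar p\equiv(\Theta\eta)_1/m_1$ equals
${\bf 1}\cdot\tilde\eta+A(\kappa\tilde\eta)_1$, and the second term is at most
$2\epsilon\sum_x|\tilde\eta_x|$ in modulus. By (\ref{norms}) and (\ref{zero}),
\begin{equation}
\|\tilde\eta\|^2\le(1+C\epsilon)\|\tilde\eta\|_\perp^2+3U_0\bar p^2 .
\label{perp}
\end{equation}

The matrices $\Theta$ and $\Theta'$ do not have a row in common. We measure
the mismatch by
\begin{eqnarray}
\Gamma_{zw}=(\Theta'\eta)_z-(\Theta\eta)_w
=A\sum_x\Phi_{wx}(\kappa_{zx}-\kappa_{wx})\eta_x,\label{Gamma}\\
{\cal G}(\eta)=\frac12\sum_{z\ne w}J_{zw}\frac{\Gamma_{zw}^2}{\Theta'_{zz}},
\qquad \Theta'_{zz}=\Phi_{zw}B_{zz}\le(1+C\epsilon)m_zm_w .
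\end{eqnarray}
For $z<w$ we have $\Gamma_{zw}=Am_w(\Delta_{zw}-r_{zw})$ and
$\Gamma_{wz}=-Am_z(\Delta_{zw}-s_{zw})$, where
$\Delta_{zw}=\sum_x(\kappa_{zx}-\kappa_{wx})\tilde\eta_x$. The terms $r_{zw}$
and $s_{zw}$ are the same sum with an extra factor $K_{wx}$ and $K_{zx}$,
respectively. The ratio $m_w/m_z$ can be arbitrarily large. It drops out when
we combine the two directions of a link by the inequality of the arithmetic
and geometric means,
\begin{equation}
{\cal G}(\eta)\ge\frac{A^2}{1+C\epsilon}\sum_{z<w}J_{zw}
|\Delta_{zw}-r_{zw}|\,|\Delta_{zw}-s_{zw}| .
\label{amgm}
\end{equation}
Now $\sum_{z<w}J_{zw}\Delta_{zw}^2=\|\tilde\eta\|_\perp^2$. By Schur's
estimate the corresponding sums for $r$ and $s$ are at most
$C\epsilon^2\|\tilde\eta\|^2$. Hence
${\cal G}\ge A^2(\|\tilde\eta\|_\perp^2-C\epsilon\|\tilde\eta\|^2)$, and with
(\ref{charging}) and (\ref{perp}) we arrive at
\begin{equation}
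\fl {\cal G}(\eta)-\eta\cdot(U\circ\Theta)\eta\ge
(A^2-1-C\epsilon A^2)\|\tilde\eta\|_\perp^2-C(1+\epsilon A^2)U_0\bar p^2 .
\label{key}
\end{equation}

This is the main estimate of the paper. For a null vector of $\Theta$ we have
$\bar p=0$ and the right-hand side is positive. Thus, in imaginary time,
tunneling restores the positivity of $\Theta$ faster than the charging energy
destroys it. In Appendix A we turn this into a proof of the following fact.
\emph{For the ground state of every sector, and at every $n$,}
\begin{equation}
\Phi\mbox{ \emph{is Lorentzian}},\qquad \Theta\ge\mu\,{\rm diag}\,\Phi,
\label{ground}
\end{equation}
\emph{where $\mu>0$ may depend on the network. Moreover, the ground state
energies $E_\pm$ of the sectors $N\pm1$ satisfy}
\begin{equation}
E_++E_-\ge2E_0 .
\label{convex}
\end{equation}

Taking $A=2$ in (\ref{minor}) gives
$\psi(n+e_x-e_y)+\psi(n-e_x+e_y)\ge2(1-8\delta)\psi(n)$. Any two wells are
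therefore phase coherent,
\begin{equation}
\langle\cos(\varphi_x-\varphi_y)\rangle\ge1-8\delta .
\label{coherence}
\end{equation}

\section{The lowest excitation}

Let $\chi$ be a real eigenfunction with $N$ particles and energy $E$. We build
$\Phi$ and $\Theta$ from the ground state with $N+1$ particles, so that $n$
runs over the sector $N-1$. We choose $A=\delta^{-1/4}$, so that
$\epsilon=\delta^{3/4}$, and define
\begin{equation}
\fl p_x=\chi(n+e_x),\qquad \eta=\Theta^{-1}p,\qquad \xi=\Phi^{-1}p,\qquad
R=(1-\sqrt\delta)\,p\cdot\eta-p\cdot\xi .
\end{equation}
Appendix B shows that $\Phi$ is invertible and that $R(n)$ decays faster than
any exponential. We shall use the positive part of $R$ as a trial function for
$N-1$ particles.

Let $H$ act on the variable $n$ as in (\ref{number}). By (\ref{row}) the
eigenvalue equations read
\begin{equation}
Hp_x=(E-v_x)p_x,\qquad H\Phi_{xy}=(E_+-v_x-v_y-U_{xy})\Phi_{xy},
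\label{eigen}
\end{equation}
and $\Theta$ obeys the same equation as $\Phi$. At a neighboring configuration
\begin{eqnarray}
p'\cdot\xi'=2\xi\cdot p'-\xi\cdot\Phi'\xi+(\xi'-\xi)\cdot\Phi'(\xi'-\xi),
\label{sq1}\\
p'\cdot\eta'=2\eta\cdot p'-\eta\cdot\Theta'\eta
+(\eta'-\eta)\cdot\Theta'(\eta'-\eta).
\label{sq2}
\end{eqnarray}
Because $p'_z=p_w$, the $z$ component of $\Phi'(\xi'-\xi)$ vanishes and that
of $\Theta'(\eta'-\eta)$ equals $-\Gamma_{zw}$. By (\ref{schwarz}), the last
term of (\ref{sq1}) is not positive and the last term of (\ref{sq2}) is at
least $\Gamma_{zw}^2/\Theta'_{zz}$. We sum over the neighbors and insert
(\ref{eigen}). The terms containing $v$ cancel, and we are left with
\begin{eqnarray}
H(p\cdot\xi)\ge(2E-E_+)\,p\cdot\xi+\xi\cdot(U\circ\Phi)\xi,\\
H(p\cdot\eta)\le(2E-E_+)\,p\cdot\eta+\eta\cdot(U\circ\Theta)\eta-{\cal G}(\eta).
\end{eqnarray}
Put $T=\|\tilde\xi\|^2+A^2\|\tilde\eta\|_\perp^2$. Then (\ref{zero}),
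(\ref{charging}) and (\ref{key}) give
\begin{equation}
HR\le(2E-E_+)R-(1-C\sqrt\delta)\,T+C\delta\,\omega_1\bar p^2 .
\label{HR}
\end{equation}

Next we compare $T$ with $R$. We have
\begin{equation}
p\cdot\eta-p\cdot\xi=\xi\cdot(\Phi-\Theta)\eta
=-A\,\tilde\xi\cdot(\kappa-K\circ\kappa)\tilde\eta .
\end{equation}
By (\ref{norms}) and Schur's estimate this is at most
$A\|\tilde\xi\|(\|\tilde\eta\|_\perp+C\epsilon\|\tilde\eta\|)/\omega_1$. Also
$p\cdot\eta\ge\bar p^2/2$, by (\ref{schwarz}) with $z=1$. Using (\ref{perp}),
(\ref{zero}) and $\epsilon A^2\le1$ we obtain
\begin{equation}
2\omega_1R\le(1+C\epsilon)\,T-(\sqrt\delta-C\delta)\,\omega_1\bar p^2 .
\label{RT}
\end{equation}
For small $\delta$ the last term outweighs the last term of (\ref{HR}). Thus,
with $\omega_*=(1-C\sqrt\delta)\omega_1$,
\begin{equation}
HR\le(2E-E_+-2\omega_*)R\qquad\mbox{at every }n .
\end{equation}
We multiply by $R_+=\max(R,0)$ and sum over $n$. The off-diagonal elements of
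$H$ are not positive, so that
$\langle R_+|HR\rangle\ge\langle R_+|HR_+\rangle\ge E_-\langle R_+|R_+\rangle$.
Either $R\le0$ everywhere, or
\begin{equation}
E\ge\frac12(E_++E_-)+\omega_*\ge E_0+\omega_* ,
\label{lower}
\end{equation}
where we have used (\ref{convex}).

The first alternative singles out the ground state. Indeed, $p=\Phi\xi$ means
$p_x/m_x=\bar p-(K\tilde\xi)_x$ with $\bar p={\bf 1}\cdot\tilde\xi$. If
$R\le0$, then $0\le p\cdot\xi=\bar p^2-\tilde\xi\cdot K\tilde\xi$, and hence
$(K\tilde\xi)_x^2\le K_{xx}\,\tilde\xi\cdot K\tilde\xi\le8\epsilon\bar p^2$.
The numbers $\chi(n+e_x)$, $x=1,\ldots,M$, are then all positive, all negative
or all zero. As this holds for every $n$, the function $\chi$ has one sign
throughout and cannot be orthogonal to $\psi$. Every excited state therefore
obeys (\ref{lower}), which is the lower bound in (\ref{A}).

The upper bound follows from sum rules and the uncertainty relation, in the
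manner of Refs.~\cite{feynman}. The states
\begin{equation}
\psi^Q_k=\sqrt2\,Q_k\psi,\qquad \psi^P_k=\sqrt2\,iP_k\psi
\end{equation}
are real in the number representation and orthogonal to $\psi$. Since
${\bf 1}\cdot g^k=0$, the gradient of $P_k$ with respect to the phases is
$g^k-r^k$, where
\begin{equation}
r^k_x=\sum_y(g^k_xc_y-g^k_yc_x)\,[1-\cos(\varphi_x-\varphi_y)] .
\end{equation}
From (\ref{zero}) and $\|g^k\|^2=\omega_k$ we find
$\sum_xD_x(|g^k_x|+c_x\sum_y|g^k_y|)^2\le4\omega_k$. Thus
$\|r^k\|^2\le C\omega_k$ for all phases, and (\ref{coherence}) gives
$\langle\|r^k\|^2\rangle\le C\delta\omega_k$. Furthermore
\begin{equation}
i[Q_l,P_k]=\delta_{kl}-f^l\cdot r^k,\qquad
|f^l\cdot r^k|\le\|r^k\|/\sqrt{\omega_l}.
\label{ccr}
\end{equation}
Write ${\cal E}(\chi)=\langle\chi|H-E_0|\chi\rangle$. The double commutators
with $H$ are
$\sum_{x<y}J_{xy}(f^k_x-f^k_y)^2\cos(\varphi_x-\varphi_y)$ for $Q_k$ and
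$\|g^k-r^k\|^2$ for $P_k$. Consequently
\begin{equation}
\fl {\cal E}(\psi^Q_k)\le\omega_k,\qquad
{\cal E}(\psi^P_k)\le(1+C\sqrt\delta)\,\omega_k,\qquad
\langle\psi^Q_k|\psi^P_k\rangle=1+O(\sqrt\delta).
\label{sum}
\end{equation}
The overlap is at most
$[{\cal E}(\psi^Q_k){\cal E}(\psi^P_k)]^{1/2}/(E_1-E_0)$. Taking $k=1$
completes the proof of (A).

For any mode of frequency $\omega_1$, the relations (\ref{A}) and (\ref{sum})
bound both squared norms by $1+C\sqrt\delta$. Since the overlap is close to
one, we also get
\begin{equation}
\fl \langle\psi^Q|\psi^Q\rangle=1+O(\sqrt\delta),\qquad
0\le\langle\psi^Q|H-E_1|\psi^Q\rangle\le C\sqrt\delta\,\omega_1 .
\label{lowest}
\end{equation}

\section{The Bogoliubov spectrum}

Statement (A) holds for all offset charges and all charging matrices that obey
(\ref{sigma}). We now show that this uniformity determines the higher levels
as well. It suffices to prove (B) along a subsequence of any given sequence.

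We use units with $\omega_1=1$ and put $\omega_M=\infty$. Fix $k_0$ and a
bounded frequency $\Omega$ with $\omega_{k_0}\le\Omega\le\omega_{k_0+1}$. We
may assume that $\omega_1,\ldots,\omega_{k_0}$ and $\Omega$ converge, and we
denote the limits by the same symbols. In this section $k\le k_0$, and
constants may also depend on $k_0$ and on the bound for $\Omega$.

We first stiffen the low modes by defining
\begin{equation}
\fl \hat H=H+\frac12\sum_k\beta_kX_k^2,\qquad
X_k=\sqrt{\frac{\Omega}{\omega_k}}\,f^k\cdot n-q_k,\qquad
\beta_k=\Omega-\frac{\omega_k^2}{\Omega}.
\end{equation}
For every $s\in\mathbb{R}^{k_0}$ the operator $\hat H-s\cdot X$ is of the form
(\ref{H}), up to a constant. By (\ref{modes}) its first $k_0$ modes are
$\hat f^k=\sqrt{\Omega/\omega_k}f^k$, all with the frequency $\Omega$, and the
other modes are unchanged. Its parameters are at most $\Omega^2\sigma$ and
$\Omega\delta$. So its gap is $\Omega+o(1)$, uniformly in $s$ and $q$, and
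(\ref{lowest}) applies to the combination $t\cdot X$ for any unit vector $t$.

Let $\hat\psi_s$ and $\hat E(s)$ be its ground state and ground state energy.
By second-order perturbation theory, $-(t\cdot\nabla)^2\hat E$ is the
expectation of the reduced resolvent in the corresponding state $\psi^Q$. By
(\ref{lowest}) this is $1/\Omega+o(1)$. A shift of $q$ by $u$ amounts to
taking $s_k=\beta_ku_k$. Since $\beta_k/\Omega\le1-\Omega^{-2}$, the map from
$u$ to the resulting mean $-\nabla\hat E(s)$ is a contraction. Its fixed point
gives a $q$ for which $X$ has zero mean in $\hat\psi\equiv\hat\psi_0$. We make
this choice and measure all energies from $\hat E(0)$. Then
\begin{equation}
\hat E(s)=-(1+o(1))\,|s|^2/2\Omega\qquad\mbox{uniformly in }s .
\label{response}
\end{equation}

Next we find how $\hat H$ acts on states $F(X)\hat\psi$. Conjugation with
$e^{it\cdot X}$ shifts the phase difference of a link by
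$\theta_{xy}=\sum_kt_k(\hat f^k_x-\hat f^k_y)$. Here
$|\theta_{xy}|\le C\sqrt\delta\,|t|$ and
$\sum_{x<y}J_{xy}\theta_{xy}^2=\Omega|t|^2$. We expand the cosines to second
order in $\theta_{xy}$ and use (\ref{coherence}) in the second-order term.
This gives, in norm,
\begin{equation}
\fl e^{-it\cdot X}\hat He^{it\cdot X}\hat\psi
=i\hat H\,(t\cdot X)\hat\psi+\frac12\Omega|t|^2\hat\psi
+O\left(\sqrt\delta\,(1+|t|)^3\right).
\label{shift}
\end{equation}
Let $\chi$ have bounded norm and bounded $\langle\chi|\hat H|\chi\rangle$. The
conjugates of $\hat H$ for $t$ and $-t$ are nonnegative and their sum is at
most $2\hat H+\Omega|t|^2$. The state $e^{-it\cdot X}\chi$ therefore has an
energy of at most $C(1+|t|^2)$. We take its scalar product with (\ref{shift}).
On the complement of $\hat\psi$ the operator $\hat H$ minus its gap is
nonnegative. The Schwarz inequality for this operator and (\ref{lowest}) allow
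us to replace $\hat H\,(t\cdot X)\hat\psi$ by $\Omega\,(t\cdot X)\hat\psi$.
The result is
\begin{equation}
\fl \langle\chi|\hat HF(X)\hat\psi\rangle
=\langle\chi|(\hat hF)(X)\hat\psi\rangle+o(1),\qquad
\hat h=\Omega\Big(-\frac12\nabla^2+X\cdot\nabla\Big),
\label{intertwine}
\end{equation}
for $F=e^{it\cdot X}$, with an error that grows at most like $(1+|t|)^3$. By
Fourier superposition it holds for all test functions, by which we mean smooth
$F$ of compact support. The states $F(X)\hat\psi$ have bounded energy by the
same superposition, so they may serve as $\chi$.

Choose $\chi=\hat\psi$. The second moments of $X$ are bounded, and every
limit $G(t)$ of its characteristic function solves
$t\cdot\nabla G=-|t|^2G/2$. Thus the distribution of $X$ in $\hat\psi$ tends
to the Gaussian $\pi^{-k_0/2}e^{-|X|^2}$. Let ${\cal L}$ be the $L^2$ space
with this weight. Equation (\ref{intertwine}) remains true with $\hat H$ and
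$\hat h$ replaced by $H$ and
\begin{equation}
h=\hat h-\frac12\sum_k\beta_kX_k^2 .
\end{equation}
Conjugation with $e^{-|X|^2/2}$ shows that $h$ is a harmonic oscillator. It is
essentially self-adjoint on test functions in ${\cal L}$, and its levels are
$h_0+\sum_k\nu_k\omega_k$ with $h_0=\frac12\sum_k(\omega_k-\Omega)$.

We still have to exclude low-lying states of any other form. For this we use
the localization formula \cite{simon} with Gaussian windows, a choice akin to
stochastic localization \cite{eldan}. Let
$G_Y^2\propto\exp[-\sum_k\alpha_k(X_k-Y_k)^2]$ with $\int G_Y^2\,dY=1$.
Replacing $H$ by $\int G_YHG_Y\,dY$ multiplies the tunneling amplitude of a
link by $\exp[-\frac14\sum_k\alpha_k(\hat f^k_x-\hat f^k_y)^2]$. It therefore
changes $H$ by at most $\frac14\Omega\sum_k\alpha_k$ in norm. In the window
$Y$ we put $s_k=\lambda_kY_k$ and write
$H=(\hat H-s\cdot X)+s\cdot X-\frac12\sum_k\beta_kX_k^2$. We bound the first
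term from below by its gap and by (\ref{response}), and integrate over $Y$.
For bounded $\lambda_k$, and $\alpha_k$ bounded away from zero, this gives
\begin{eqnarray}
H&\ge&\sum_k\left[\Big(\lambda_k-\frac{\lambda_k^2}{2\Omega}
-\frac{\beta_k}2\Big)X_k^2-\frac{\lambda_k^2}{4\Omega\alpha_k}
-\frac{\Omega\alpha_k}4\right]\nonumber\\
&&+\Omega(1-{\cal P})-o(1)(1+|X|^2),
\label{localize}
\end{eqnarray}
where
${\cal P}=\int G_Y|\hat\psi_s\rangle\langle\hat\psi_s|G_Y\,dY$ satisfies
$0\le{\cal P}\le1$.

The choice $\lambda_k=\Omega$, $\alpha_k=1$ yields $H\ge c|X|^2-C$. A state of
bounded energy with respect to $H$ thus has bounded $|X|^2$, and is admissible
in (\ref{intertwine}). The choice $\lambda_k=\Omega-\omega_k$,
$\alpha_k=\lambda_k/\Omega+\zeta$, with any fixed $\zeta>0$, removes the
quadratic term and yields
\begin{equation}
H\ge h_0-C\zeta+\Omega(1-{\cal P})-o(1)(1+|X|^2).
\label{complete}
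\end{equation}

Suppose now that the normalized states $\chi$ have bounded energy and that
$\langle F(X)\hat\psi|\chi\rangle\to0$ for every test function. The function
$e^{s\cdot X/\Omega}$ is the ground state of $\hat h-s\cdot X$, with energy
$-|s|^2/2\Omega$. By (\ref{response}) and (\ref{intertwine}), cutting it off
gives trial states $F(X)\hat\psi$ whose energy comes arbitrarily close to
$\hat E(s)$. Because of the gap they come arbitrarily close to $\hat\psi_s$.
Hence $\langle\hat\psi_s|G_Y\chi\rangle\to0$ for each $Y$. Large $Y$ are
controlled by the bound on $|X|^2$, so
$\langle\chi|{\cal P}|\chi\rangle\to0$. Letting $\zeta\to0$ in
(\ref{complete}) we conclude that
\begin{equation}
\liminf\,\langle\chi|H|\chi\rangle\ge h_0+\Omega .
\label{others}
\end{equation}

We can now count levels. Let $h_0<h_1\le\ldots$ be those of $h$. The min-max
principle, with the trial states $F(X)\hat\psi$, gives $\limsup E_j\le h_j$.
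Conversely, let $\chi_0,\ldots,\chi_j$ be the lowest eigenstates of $H$. Along
a subsequence the $E_i$ converge, and the functionals
$F\mapsto\langle F(X)\hat\psi|\chi_i\rangle$ converge to scalar products with
some $u_i\in{\cal L}$. By (\ref{intertwine}), $hu_i=(\lim E_i)u_i$. If
$\lim E_j<h_0+\Omega$, the $u_i$ are linearly independent. Otherwise a
normalized combination of the $\chi_i$ would contradict (\ref{others}). In
that case $\lim E_j\ge h_j$. Altogether,
\begin{equation}
E_j\to h_j\qquad\mbox{whenever }h_j\le h_0+\Omega .
\label{levels}
\end{equation}
For given $j\ge1$, let $k_0$ be the largest index up to $j$ with
$\omega_{k_0}\le j$. It is constant along a subsequence. Take
$\Omega=\min(\omega_{k_0+1},j)$. The $j$th excitation energy of the first
$k_0$ oscillators is then at most $\Omega$, so it equals $\Lambda_j$. This
proves (\ref{B1}).

We turn to the states, taking $k_0$ as in (B) and $\Omega=\omega_{k_0}$. The
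double commutator formula bounds ${\cal E}(Z^m\psi)$ by
$C_m\langle(1+|Z|)^{2m-2}\rangle$, both for $Z=Q_k$ and for $Z=P_k$. By (A)
the variance of $Z^m$ obeys a bound of the same form. Since
$\langle Z\rangle=0$, induction on $m$ shows that all moments of $Q_k$ and
$P_k$ stay bounded.

Let $F_\nu$ be the normalized eigenfunctions of $h$. By (\ref{levels}) and the
gap, $\psi$ is approximated by the states $F(X)\hat\psi$ with $F$ close to
$F_0$. Hence the variables $\sqrt{\omega_k/\Omega}\,X_k$ become independent
centered Gaussians of variance $1/2$ in the state $\psi$. By the moment bounds
they differ from the $Q_k$ by constants $o(1)$, and all moments converge. The
plasmon states in (\ref{B2}) therefore become orthonormal, and they are
approximated by $F(X)\hat\psi$ with $F$ close to $F_\nu$. Let $h_\nu$ be the
eigenvalue of $F_\nu$, and choose $F$ so that $(h-h_\nu)F$ is also small.
Inserting $\chi={\rm sign}(H-h_\nu)F(X)\hat\psi$ into (\ref{intertwine}) shows
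that $|H-h_\nu|$ has an arbitrarily small expectation in $F(X)\hat\psi$. This
is the statement about energies in (B).

In particular $\psi^Q_k$ is asymptotically a unit vector with excitation
energy $\omega_k$. By (\ref{sum}), the component of $\psi^P_k$ at this energy
has a norm of at least $1-o(1)$ and so exhausts ${\cal E}(\psi^P_k)$. Because
of the gap, the remainder vanishes in the limit. It follows that
\begin{equation}
\gamma_k\psi=\frac12(\psi^Q_k-\psi^P_k)\to0 .
\label{vacuum}
\end{equation}

It remains to justify the usual algebra. The operator
$i[Q_l,P_k]-\delta_{kl}$ is a bounded function of the phases, and by
(\ref{ccr}) it gives $o(1)$ on $\psi$. Each further commutator with a $Q$
brings a factor $f_x-f_y=O(\sqrt\delta)$ into the sum that defines $P_k$.
Since $\sum_{x,y}|g^k_x|c_y|f^l_x-f^l_y|\le C$, these higher commutators are
$o(1)$ in operator norm. Moving all $Q$'s to the right and using the moment
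bounds, we see that every product ${\cal W}$ of $Q$'s and $P$'s has a bounded
expectation. If $Z$ is a polynomial in these operators with $Z\psi\to0$, then
$\langle Z\psi|{\cal W}^\dagger{\cal W}Z\psi\rangle\to0$, that is,
${\cal W}Z\psi\to0$. We may therefore use the canonical commutation relations
and $\gamma_k\psi=0$ in any fixed product, with an error $o(1)$. As
$\sqrt2\,Q_k=\gamma_k+\gamma_k^\dagger$, normal ordering of the Hermite
polynomials gives (\ref{B2}). This completes the proof of (B).

\section{Concluding remarks}

A single number, computed from the linearized problem, controls the low-lying
spectrum of a Josephson network. For a lattice in two or more dimensions, at a
fixed small $U/J$, the gap lies within a factor $1\pm C(U/J)^{1/4}$ of
$2\sqrt{UJ}\sin(\pi/\ell)$ for every side $\ell$ and every pattern of offset
charges. No vortex state or localized charge excitation falls below this
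window. For a chain, (A) applies up to lengths that are exponentially large in
$\sqrt{J/U}$.

The results have some limits. The uniformity in $M$ refers to the phase
Hamiltonian (\ref{H}). They pass to the Bose-Hubbard model once the fillings
exceed a threshold that depends on the network, and we have not treated the
Rabi regime. We have not computed the constants, and (B) comes without a rate.
The power of $\delta$ in (A) may not be optimal. It cannot exceed one, since
the gap of a single pendulum is $\omega_1(1-\delta+\ldots)$ \cite{koch}.

Within these limits, the correspondence found in Ref.~\cite{PKSL} between two
approximations is a property of the nonlinear Hamiltonian itself. As the
depletion goes to zero, the exact ground state becomes the vacuum of the
low-frequency Bogoliubov operators. The states they create are the plasmon
states, and the low-lying spectrum contains no further levels.

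\appendix
\section{Evolution in imaginary time}

We prove (\ref{ground}) and (\ref{convex}) by following $\Psi_t=e^{-tH}\Psi$
on all of $\mathbb{Z}^M$. Let $\Phi^+$ be the matrix $\Phi$ enlarged by an
index $0$ with $e_0=0$. We call a positive square-summable $\Psi$ admissible
if, at every $n$,
\begin{equation}
\mbox{(i) }\Phi^+\mbox{ is Lorentzian},\qquad
\mbox{(ii) }\Phi\circ(B-\mu I)\ge0 .
\end{equation}
The matrix $B$ is positive definite, because the kernel of $\kappa$ is spanned
by $U^{-1}{\bf 1}$, which is not orthogonal to ${\bf 1}$. We choose first
$\mu>0$ and then $t_0>0$ small. Both may depend on the network and on $A$, but
not on $\Psi$.

Let $S_\tau$ be the matrix with entries $e^{-\tau U_{xy}}$, and write
$S_\tau={\bf 11}^T-\tau U_\tau$. Then $U_\tau\to U$ as $\tau\to0$. By
(\ref{row}), multiplication of $\Psi$ by $e^{-\tau W}$ has the effect
\begin{equation}
\Phi\mapsto\Phi\circ S_\tau,\qquad
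\Phi^+\mapsto\Phi^+-\tau\,[0\oplus(U_\tau\circ\Phi)],
\label{step}
\end{equation}
up to congruence by a positive diagonal matrix. In particular $e^{-\tau W}$ is
admissible for small $\tau$. We show that $e^{-tH}$ preserves admissibility
for $t\le t_0$, and hence for all $t$.

As in Ref.~\cite{BL}, we begin with a product formula. The operator $e^{-tH}$
is the limit, as $\tau\to0$, of products of factors $e^{-\tau W}$ and of
tunneling steps $\Psi(n)\mapsto\Psi(n)+\frac12\tau J_{zw}\Psi(n')$. Tunneling
steps preserve any condition of the form $\Phi\circ\tilde B\ge0$. By
(\ref{step}) we therefore have $\Phi\circ(B-\mu I)\circ S_{-t}\ge0$ at every
stage, where $t$ is the time accumulated so far. The $2\times2$ minors of this
matrix bound $\Phi_{xy}/\sqrt{\Phi_{xx}\Phi_{yy}}$ by $2$. For small $t_0$ the
margin $\mu$ then absorbs the factor $S_{-t}$, and $\Theta\ge0$ at every $n$.

Each step also preserves (i). For a tunneling step, $\Phi^+(n)$ and
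$\Phi^+(n')$ have a row in common. By (\ref{schwarz}) both quadratic forms are
nonpositive on the hyperplane orthogonal to this row, and so is their sum
\cite{lorentzian}. For the factor $e^{-\tau W}$, the properties (i) and
$\Theta\ge0$ give (\ref{K}) and (\ref{charging}). Thus $U_\tau\circ\Phi\ge0$
for small $\tau$, and (\ref{step}) cannot create a positive eigenvalue. In the
limit, (i) and $\Theta\ge0$ hold for $\Psi_t$ at all $n$ and all $t\le t_0$.

We recover the margin in (ii) by a maximum principle. For $\zeta>0$ let
\begin{equation}
b_t(n)=-\mu+\zeta\,[\,C_1(1+t)-\log\Phi_{11}\,],
\end{equation}
where $C_1$ is so large that the bracket is positive. We claim that
$\Phi\circ(B+b_tI)$ stays positive definite. This is true at $t=0$. It is also
true wherever $b_t>0$, which covers all $n$ outside a fixed finite set,
because $\Psi_t(n)\to0$ at infinity uniformly for $t\le t_0$. If the claim
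fails, there are thus a first time $t$, a configuration $n$ and a null vector
$\eta\ne0$, with $b=b_t(n)\in(-\mu,0]$. The time derivative of the quadratic
form of $\eta$ cannot be positive there. By (\ref{row}) this derivative is
\begin{equation}
\fl -\eta\cdot[U\circ\Phi\circ(B+bI)]\eta
+\frac12\sum_{z\ne w}J_{zw}\,\eta\cdot[\Phi'\circ(B+bI)]\eta+\dot b\,\Sigma,
\label{derivative}
\end{equation}
where $\Sigma=\sum_x\Phi_{xx}\eta_x^2$. The terms with $W(n)$ and $v$ vanish
on a null vector.

Put $b'=\min(b_t(n'),0)$ and $\Sigma'=\sum_x\Phi'_{xx}\eta_x^2$. The matrix
$\Phi'\circ(B+b'I)$ is nonnegative. We apply the Schwarz inequality to its row
$z$ and subtract the row $w$ of the equation for the null vector. This gives
\begin{equation}
\fl \eta\cdot[\Phi'\circ(B+bI)]\eta\ge
\frac{(\Gamma_{zw}+b'\Phi_{wz}\eta_z-b\Phi_{ww}\eta_w)^2}{\Theta'_{zz}}
+(b-b')\Sigma' .
\label{neighbor}
\end{equation}
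The two new terms in the numerator change $r_{zw}$ and $s_{zw}$ in
(\ref{amgm}) by at most $C\mu\max_x|\tilde\eta_x|$. Also
$\bar p=-b\tilde\eta_1$. The derivation of (\ref{key}) therefore shows that
the fractions in (\ref{neighbor}), together with the first term of
(\ref{derivative}), contribute at least
\begin{equation}
(A^2-1-C\epsilon A^2)\|\tilde\eta\|_\perp^2-C_2\,\mu\|\tilde\eta\|^2 ,
\end{equation}
where $C_2$ depends only on the network and on $A$. By (\ref{perp}) this is
strictly positive if $\mu$ was chosen small enough.

For the remaining terms let $r=\Phi'_{11}/\Phi_{11}$. Then
$b-b'\ge\zeta\log r$. Since $W\ge0$, we also have
$\dot b\ge\zeta(C_1-\frac12\sum_{z\ne w}J_{zw}r)$. The common row and
(\ref{K}) give $m'_x/m_x=(1+O(\epsilon))\,m_w/m'_z$ for all $x$, so that
$\Sigma'/\Sigma=\vartheta r$ with $\frac12\le\vartheta\le2$. The remaining
terms are thus at least
\begin{equation}
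\zeta\,\Sigma\Big[C_1+\frac12\sum_{z\ne w}J_{zw}(\vartheta r\log r-r)\Big].
\end{equation}
The function $\vartheta r\log r-r$ is bounded below, so this is nonnegative
for a large $C_1$ that does not depend on $\zeta$. The derivative
(\ref{derivative}) is then positive, which is a contradiction. Letting
$\zeta\to0$ proves (ii).

As $t\to\infty$, the part of $\Psi_t$ in each sector is asymptotic to a
positive multiple of the ground state times $e^{-tE}$, where $E$ is the ground
state energy of the sector. Each matrix $\Phi$ involves only one sector, and
(\ref{ground}) follows. Finally, (i) implies
$\Psi_t(n+e_1)^2\ge\Psi_t(n)\Psi_t(n+2e_1)$. Comparing the decay rates of the
two sides gives (\ref{convex}).

\section{Large number fluctuations}

Here all constants may depend on the network and on the eigenfunction $\chi$,
and $\Pi$ stands for a polynomial in $|n|$. Let $\xi$ be any vector, and put
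$p=\Phi\xi$ and $\check p_x=p_x/m_x$. By (\ref{eigen}), (\ref{row}) and
(\ref{schwarz}),
\begin{equation}
\fl \xi\cdot(U\circ\Phi)\xi\le\sum_x(E_+-W-2v_x)\,\xi_xp_x
+\frac12\sum_{z\ne w}J_{zw}\frac{p_w^2}{\Phi_{zw}} .
\end{equation}
For linked wells, $m_w/m_z=\Phi_{1w}/\Phi_{1z}$ is a ratio of ground state
amplitudes at neighboring configurations. The eigenvalue equation bounds it by
$\Pi$. With (\ref{charging}) we get
$|\tilde\xi|^2\le\Pi\,(|\tilde\xi||\check p|+|\check p|^2)$, and hence
$|\tilde\xi|\le\Pi|\check p|$. So $\Phi$ is invertible. Using also
$\Theta\ge\mu\,{\rm diag}\,\Phi$, we obtain
\begin{equation}
|R(n)|\le\Pi\sum_x\chi(n+e_x)^2/\Phi_{xx}.
\end{equation}

Let $l$ be the number of tunneling events needed to reach a configuration from
a fixed one in its sector. For large $l$, $W$ lies between two multiples of
$l^2$. By the eigenvalue equation, the maximum of $|\chi|$ at distances $l$ or
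more is at most $C/l^2$ times its maximum at distances $l-1$ or more. Thus
$|\chi|\le C^{l+1}/(l!)^2$. For a ground state we may keep just one neighbor
at distance $l-1$, which gives the lower bound $c^{l+1}/(l!)^2$. The distances
of $n$, $n+e_x$ and $n+2e_x$ differ by bounded amounts. Therefore
$|R|\le C^{l+1}/(l!)^2$.

\section{The limit of large filling}

We include a short proof of the familiar passage from (\ref{BH}) to (\ref{H}),
for $N=\sum_x\rho_x$. Extend $H_{\rm BH}$ to $\mathbb{Z}^M$ by multiplying the
amplitude for $n\to n-e_z+e_w$ in (\ref{number}) by
\begin{equation}
\sqrt{\max(n_z,0)\max(n_w+1,0)/\rho_z\rho_w}\,.
\end{equation}
Tunneling then conserves the set of wells with negative occupation, so the
physical states form an invariant subspace. The square root differs from one
by at most $(1+\max_x|n_x-\rho_x|)/\rho_{\min}$, where
$\rho_{\min}=\min_x\rho_x$. Hence
\begin{equation}
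\pm(H_{\rm BH}-H)\le C_3(1+W)/\rho_{\min},
\end{equation}
with a constant $C_3$ that depends on $U$ and $J$ but not on $\rho$. The
operator $W-H$ is bounded, and $W$ is at least of order $\rho_{\min}^2$ on the
unphysical states. By the min-max principle, each fixed level of $H_{\rm BH}$
differs from that of $H$ by an amount of order $1/\rho_{\min}$. In particular,
(\ref{A}) holds for the Bose-Hubbard model, with $2C$ in place of $C$, at all
sufficiently large fillings.

\end{document}
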